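\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PN}{\mathcal{P}_N}
\newcommand{\id}{\mathrm{I}_n}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{An elementary proof of the density of wild data for the isentropic system of gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Vasseur and Yu proved that, for $1<\gamma\le 1+\frac2n$, the initial data from which the isentropic Euler system has infinitely many global admissible weak solutions are dense in the energy space. We give a short, self-contained proof of this theorem, valid in every dimension $n\ge2$. The main observation is that the Fej\'er mean of a single inviscid Galerkin solution is an exact, classical, global subsolution. As a result, the proof needs no Navier--Stokes theory, no measure-valued limit, no local theory for the Euler system and no weak--strong uniqueness. The convex integration step is also proved in full.
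\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An isentropic gas on the torus $\T^n=\R^n/\mathbb Z^n$, $n\ge2$, is described by its density $\rho(t,x)$ and its momentum $V(t,x)$. They evolve according to
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\partial_t\rho+\Div V=0,\\
&\partial_tV+\Div\Big(\frac{V\otimes V}{\rho}\Big)+\nabla p(\rho)=0,
\end{aligned}\right.
\end{equation}
starting from a datum $(\rho^0,V^0)$. The pressure law is $p(\rho)=\rho^\gamma$, with
\begin{equation}\label{gamma}
1<\gamma\le1+\frac2n .
\end{equation}

\subsection{Admissible weak solutions and the main theorem}
The energy density is
\[
E(\rho,V):=\frac{|V|^2}{2\rho}+\frac{p(\rho)}{\gamma-1}.
\]
Finite energy is understood to include the conditions that $\rho\ge0$ and that $V=0$ a.e.\ on $\{\rho=0\}$. On that set the quotients $V/\sqrt\rho$ and $V\otimes V/\rho$ are taken to be zero. We write $\R_+=[0,\infty)$.

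\begin{definition}[Global admissible weak solutions]\label{def sol}
A pair $(\rho,V)\in L^\infty(\R_+;L^\gamma(\T^n))\times L^\infty(\R_+;L^{\frac{2\gamma}{\gamma+1}}(\T^n))$, weakly continuous in time, is a global admissible weak solution with finite energy datum $(\rho^0,V^0)$ if
\begin{equation}\label{weak}
\begin{aligned}
\int_0^\infty\!\!\int_{\T^n}(\rho\,\partial_t\varphi+V\cdot\nabla\varphi)\,dx\,dt&=-\int_{\T^n}\rho^0\varphi(0)\,dx,\\
\int_0^\infty\!\!\int_{\T^n}\Big(V\cdot\partial_t\phi+\frac{V\otimes V}{\rho}:\nabla\phi+p(\rho)\Div\phi\Big)dx\,dt&=-\int_{\T^n}V^0\cdot\phi(0)\,dx
\end{aligned}
\end{equation}
for all $(\varphi,\phi)\in C_c^\infty(\R_+\times\T^n;\R\times\R^n)$, and
\begin{equation}\label{adm}
\int_{\T^n}E(\rho,V)(t)\,dx\le\int_{\T^n}E(\rho^0,V^0)\,dx\qquad\text{for every }t\ge0 .
\end{equation}
The datum is called \emph{wild} if it has infinitely many such solutions.
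\end{definition}

The following theorem is due to Chen--Vasseur--Yu \cite[Theorem 1.1]{CVY}, who state it for $n=2,3$.

\begin{theorem}\label{main}
Let $n\ge2$ and let $\gamma$ satisfy \eqref{gamma}. Given $\varepsilon>0$ and $(\varrho^0,m^0)$ with $E(\varrho^0,m^0)\in L^1(\T^n)$, there are infinitely many wild data $(\rho^0,V^0)$ such that $\rho^0>0$, $E(\rho^0,V^0)\in L^1(\T^n)$ and
\begin{equation}\label{close}
\|\rho^0-\varrho^0\|_{L^\gamma(\T^n)}^\gamma+\bigg\|\frac{V^0}{\sqrt{\rho^0}}-\frac{m^0}{\sqrt{\varrho^0}}\bigg\|_{L^2(\T^n)}^2<\varepsilon .
\end{equation}
\end{theorem}

The first wild data for \eqref{euler} were found by De Lellis--Sz\'ekelyhidi \cite{DS10}, with the convex integration method of \cite{DS09}. Chiodaroli \cite{Ch} then allowed general regular initial densities, and Chiodaroli--De Lellis--Kreml \cite{CDK} found wild Riemann data. After \cite{CVY}, density was also established under the local form of the energy inequality: for short times by Chiodaroli--Feireisl \cite{CF}, and on arbitrary finite time intervals by Boutros--Markfelder \cite{BM}. That stronger notion of admissibility is not considered here.

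The two long-time results rest on a substantial existence theory. The proof in \cite{CVY} starts from the global weak solutions of the Navier--Stokes system with degenerate viscosity \cite{VY,BVY}. It passes to an inviscid limit with measure-valued defects, identifies this limit with the classical Euler solution for short times, and then regularizes it. The proof in \cite{BM} regularizes a dissipative measure-valued solution that initially agrees with the classical one, and applies the general convex integration framework of \cite{BMT}. The proof below uses only textbook tools, chiefly the Picard--Lindel\"of theorem, Fej\'er's theorem, weak compactness and Baire's theorem.

\subsection{The incompressible counterpart}
For incompressible flows, the density of wild data was proved by Sz\'ekelyhidi--Wiedemann \cite{SW}. Recently Demmel--Wiedemann \cite{DW} constructed an admissible solution for every solenoidal $L^2$ datum. They begin with the incompressible Galerkin scheme, send the number of modes to infinity, and regularize the resulting measure-valued subsolution. For the density theorem this limit can be avoided in the incompressible case as well; see Remark \ref{rem inc}.

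\subsection{Ideas of the proof}
As usual, we first solve the Euler--Reynolds system
\begin{equation}\label{ER}
\left\{
\begin{aligned}
&\partial_t\rho+\Div V=0,\\
&\partial_tV+\Div\Big(\frac{V\otimes V}{\rho}+p(\rho)\id+R\Big)=0
\end{aligned}\right.
\end{equation}
with a positive definite stress $R$, and then remove $R$ by adding oscillations to $V$.

\subsubsection*{Subsolutions from a single Galerkin solution}
This is the new step. Restrict the velocity to trigonometric polynomials of degree $N$, solve the continuity equation exactly, and impose the momentum equation only at frequencies up to $N$. The result is an ordinary differential equation which conserves energy and has global solutions.

Now convolve such a solution with the Fej\'er kernel of degree $N$. The kernel has no frequencies above $N$, so the error in the momentum equation disappears. The kernel is also nonnegative, so the stress created by the averaging is nonnegative. We thus obtain a classical solution of \eqref{ER} for each fixed $N$. Its initial value is made of Fej\'er means of fixed smooth functions, so it is close to the desired datum when $N$ is large. No estimate uniform in $N$ is needed at positive times.

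\subsubsection*{Convex integration along one eigenvector}
We use the Baire category method of \cite{DS09,DS10}; see also \cite{Sz}. The oscillations point along an eigenvector for the largest eigenvalue of the stress, and they change only that eigenvalue. Their amplitude can therefore be comparable to the trace of the stress, and no convex hull has to be computed. Oscillation along the top eigenvector is used for incompressible flows in \cite[Lemma 4]{DW}. We use a trace-free variant with variable density, which keeps the perturbations bounded. The underlying rank-one identity appears in the study of extreme points in \cite[Lemma 3]{DS10} and \cite[Lemma 2.1]{CVY}.

\subsubsection*{The energy inequality}
Two devices are taken from \cite[Section 5]{CVY}, where the sign of the averaging defects is exploited as well. The first is to add to $R$ a multiple of the identity depending only on time, in order to balance the energy. This is the only use of the upper bound in \eqref{gamma}. The second is to restart a solution at a small time at which it carries the full energy, and to vary it on a later time interval.

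\medskip
Section \ref{sec blocks} describes the oscillations, and Section \ref{sec ci} uses them to remove a positive definite stress. Section \ref{sec comp} constructs the subsolutions and proves Theorem \ref{main}.

\section{Building blocks}\label{sec blocks}

Let $\mathcal S_0$ be the space of trace-free symmetric $n\times n$ matrices. Our perturbations are pairs $z=(W,U)$, with values in $\R^n\times\mathcal S_0$, that solve
\begin{equation}\label{lin}
\Div W=0,\qquad\partial_tW+\Div U=0 .
\end{equation}
If $(\rho,V,R)$ solves \eqref{ER}, then so does $(\rho,V+W,M[z])$, where
\begin{equation}\label{def M}
M[z]:=R+U+\frac{V\otimes V-(V+W)\otimes(V+W)}{\rho}.
\end{equation}
The aim is to reach $M[z]=0$. With $v:=(V+W)/\rho$, we have for $s\in\R$ and $(a,A)\in\R^n\times\mathcal S_0$
\begin{equation}\label{incr}
M[z+s(a,A)]=M[z]+s\,(A-a\otimes v-v\otimes a)-\frac{s^2}{\rho}\,a\otimes a .
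\end{equation}

\subsection{Constant states}
Call $(a,A)$ a \emph{wave direction} if $|a|=1$ and $A=a\otimes b+b\otimes a$ for some $b\perp a$. Note that then $A\in\mathcal S_0$.

\begin{lemma}[Long segments]\label{lem seg}
Let $\rho>0$, $V$, $R$ and $z$ be constant, with $M:=M[z]>0$. Suppose that $1/\rho$, $|v|$ and $\tr M$ are at most $\Lambda$, and set $\kappa:=1/(6n\Lambda)$. Then there is a wave direction $(a,A)$ such that
\[
M[z+s(a,A)]\ge\tfrac12M\qquad\text{whenever }|s|\le\kappa\tr M .
\]
\end{lemma}

\begin{proof}
Let $a$ be a unit eigenvector for the largest eigenvalue $\lambda$ of $M$, and let $b:=v-(v\cdot a)a$. Then \eqref{incr} becomes
\[
M[z+s(a,A)]=M-\Big(2s\,v\cdot a+\frac{s^2}{\rho}\Big)\,a\otimes a .
\]
Since $|s|\le\kappa\Lambda\le1$, the factor in parentheses is at most $3\Lambda|s|\le\frac1{2n}\tr M\le\frac\lambda2$. The claim follows because $\lambda\,a\otimes a\le M$.
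\end{proof}

\subsection{Oscillations}
We localize plane waves by means of a third order potential, in the manner of \cite[Proposition 4]{DS10}.

\begin{lemma}[Localized waves]\label{lem wave}
Let $(a,A)$ be a wave direction and $\chi\in C_c^\infty(\R\times\R^n)$. There are a nonzero linear function $\theta(t,x)$ and smooth solutions $(W_k,U_k)$ of \eqref{lin}, with values in $\R^n\times\mathcal S_0$ and support in $\operatorname{supp}\chi$, such that
\[
(W_k,U_k)=\chi\sin(k\theta)\,(a,A)+O(1/k)\qquad\text{uniformly, as }k\to\infty .
\]
\end{lemma}

\begin{proof}
Since $n\ge2$, we can write $b=\beta\xi$ with $|\xi|=1$ and $\xi\perp a$. Put $\theta:=\xi\cdot x-\beta t$ and
\begin{gather*}
f:=k^{-3}\chi\cos(k\theta),\qquad g:=(\xi\cdot\nabla f)\,a-(a\cdot\nabla f)\,\xi,\\
W_k:=\Delta g,\qquad U_k:=-\partial_t(\nabla g+\nabla g^{T}).
\end{gather*}
We have $\Div g=0$, which gives $\tr U_k=0$ and both equations in \eqref{lin}. The entries of $(W_k,U_k)$ are combinations of third derivatives of $f$. The terms in which a derivative falls on $\chi$ are $O(1/k)$. As $\cos'''=\sin$, the remaining terms are $\chi\sin(k\theta)\,a$ in $W_k$ and $\chi\sin(k\theta)\,\beta(a\otimes\xi+\xi\otimes a)$ in $U_k$.
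\end{proof}

\section{Discretization and the Baire argument}\label{sec ci}

Let $Q:=(0,1)\times\T^n$. This section proves the following version of \cite[Lemma 3.1]{CVY}; see also \cite{F} for results of this type.

\begin{proposition}\label{prop ci}
Let $(\rho,V,R)$ be continuous on $\overline Q$, with $\rho>0$ and $R$ symmetric positive definite on $\overline Q$. There are infinitely many $z=(W,U)\in L^\infty(Q;\R^n\times\mathcal S_0)$, with distinct components $W$, such that $M[z]=0$ a.e.\ in $Q$ and the extension of $z$ by zero solves \eqref{lin} in $\mathcal D'(\R\times\T^n)$.
\end{proposition}

Define
\[
X_0:=\big\{z\in C_c^\infty(Q;\R^n\times\mathcal S_0):\ z\text{ solves \eqref{lin} and }M[z]>0\text{ on }\overline Q\big\}.
\]
This set contains $0$. Taking the trace in \eqref{def M} gives
\begin{equation}\label{trace}
\tr M[z]+\frac{|V+W|^2}{\rho}=\tr R+\frac{|V|^2}{\rho}.
\end{equation}
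Wherever $M[z]\ge0$, this identity bounds $W$ and $M[z]$, and hence also $U$, by a constant depending only on $(\rho,V,R)$. In particular we may fix $\Lambda$ bounding $\rho$, $1/\rho$, $|v|$ and $\tr M[z]$ on $\overline Q$ for all $z\in X_0$. Let $\kappa$ be as in Lemma \ref{lem seg}. We measure the remaining stress by
\[
D(z):=\int_Q\tr M[z]\,dx\,dt .
\]

\begin{lemma}[Perturbation property]\label{lem pert}
Let $c:=\kappa^2/(16\Lambda)$. For each $z\in X_0$ there are $z_k\in X_0$ such that $z_k\rightharpoonup z$ in $L^2(Q)$ and $\lim_kD(z_k)\le D(z)-cD(z)^2$.
\end{lemma}

\begin{proof}
Choose $\mu>0$ with $M[z]\ge4\mu\id$ on $\overline Q$. Divide $Q$, up to a null set, into congruent open cubes $Q_j$ with centers $y_j$. Let $(a_j,A_j)$ be the direction given by Lemma \ref{lem seg} for the values at $y_j$, and let $s_j:=\kappa\tr M[z](y_j)\in(0,1]$. For $|s|\le s_j$ we then have $M[z+s(a_j,A_j)]\ge2\mu\id$ at $y_j$. If the cubes are small enough, then
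\begin{equation}\label{grid}
M[z+s(a_j,A_j)]\ge\mu\id\ \text{ on }Q_j\text{ for }|s|\le s_j,
\qquad\text{and}\qquad
\sum_j|Q_j|\,s_j\ge\frac\kappa2D(z).
\end{equation}
The first property follows from \eqref{incr} and the uniform continuity of $M[z]$, $v$ and $1/\rho$. The second holds because the sum is a Riemann sum for $\kappa D(z)>0$.

Fix such a grid, and pick $\chi_j\in C_c^\infty(Q_j)$ with $0\le\chi_j\le s_j$ and $\int\chi_j^2\ge\frac12|Q_j|s_j^2$. Let $(W_k,U_k)$ be the sum over $j$ of the waves of Lemma \ref{lem wave} associated with $(a_j,A_j)$ and $\chi_j$, and set $z_k:=z+(W_k,U_k)$. By \eqref{grid}, $M[z_k]\ge(\mu-O(1/k))\id$, so $z_k\in X_0$ for large $k$.

By the Riemann--Lebesgue lemma, $\sin(k\theta)\rightharpoonup0$ and $\sin^2(k\theta)\rightharpoonup\frac12$ on each cube. Hence $z_k\rightharpoonup z$, and \eqref{trace} gives
\[
D(z)-D(z_k)=\int_Q\Big(2v\cdot W_k+\frac{|W_k|^2}{\rho}\Big)dx\,dt
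\ \longrightarrow\ \sum_j\int_{Q_j}\frac{\chi_j^2}{2\rho}\,dx\,dt\ \ge\ \frac1{4\Lambda}\sum_j|Q_j|\,s_j^2 .
\]
Since $\sum_j|Q_j|=1$, the Cauchy--Schwarz inequality and \eqref{grid} bound the last expression from below by $cD(z)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop ci}]
Let $X$ be the weak closure of the bounded set $X_0$ in $L^2(Q)$. With the weak topology, $X$ is compact and metrizable. Its elements, extended by zero, solve \eqref{lin}. They also satisfy $M[z]\ge0$ a.e., since this condition defines a closed convex subset of $L^2(Q)$. In particular they are bounded functions, and $D\ge0$ on $X$.

By \eqref{trace}, $D$ is weakly upper semicontinuous, so the set $\{z\in X:D(z)<\delta\}$ is open for every $\delta>0$. To see that it is dense, let $O\subset X$ be open and nonempty, and let $d:=\inf_{O\cap X_0}D$. Lemma \ref{lem pert} gives $d\le D(z)-cD(z)^2$ for every $z\in O\cap X_0$. Along a minimizing sequence this yields $d\le d-cd^2$, so $d=0$.

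By Baire's theorem, $Z:=\{z\in X:D(z)=0\}$ is dense in $X$. If $Z$ were finite, it would be closed and therefore equal to $X$. This is impossible because $D(0)=\int_Q\tr R>0$. For $z\in Z$ the matrix $M[z]$ is nonnegative with zero trace a.e., so it vanishes a.e. Finally, the equation $M[z]=0$ determines $U$ from $W$, so distinct elements of $Z$ have distinct $W$.
\end{proof}

\section{Application to the isentropic system}\label{sec comp}

We only need classical subsolutions whose total energy is constant.

\begin{definition}[Strict subsolutions]\label{def sub}
A strict subsolution with energy $\mathcal E$ is a $C^1$ solution $(\rho,V,R)$ of \eqref{ER} on $\R_+\times\T^n$, with $\rho>0$ and $R$ symmetric positive definite everywhere, such that
\[
\int_{\T^n}\Big(E(\rho,V)+\frac12\tr R\Big)(t)\,dx=\mathcal E\qquad\text{for all }t\ge0 .
\]
\end{definition}

\subsection{The Galerkin system}
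Let $\PN$ be the finite dimensional space of $\R^n$-valued trigonometric polynomials with frequencies in $\{-N,\dots,N\}^n$, equipped with any norm. A nonzero element of $\PN$ is real analytic, so it vanishes only on a null set. The following scheme is familiar from viscous flows (see for instance \cite{FNP}), but here it has neither viscosity nor artificial diffusion.

\begin{lemma}\label{lem gal}
Let $\gamma>1$, let $\sigma^0\in C^\infty(\T^n)$ be positive, and let $u^0\in\PN$. There are a positive $\sigma\in C^1(\R_+\times\T^n)$ and $u\in C^1(\R_+;\PN)$, with initial values $\sigma^0$ and $u^0$, such that
\begin{gather}
\partial_t\sigma+\Div(\sigma u)=0,\label{gal1}\\
\int_{\T^n}\big[\partial_t(\sigma u)+\Div(\sigma u\otimes u)+\nabla p(\sigma)\big]\cdot\phi\,dx=0\qquad\text{for all }\phi\in\PN .\label{gal2}
\end{gather}
Moreover, $\int_{\T^n}E(\sigma,\sigma u)\,dx$ is constant in time.
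\end{lemma}

\begin{proof}
\textbf{Step 1: local existence.}
We work in Lagrangian coordinates. For $\eta\in C^1(\T^n;\R^n)$ write $\Phi(y):=y+\eta(y)$ and $J:=\det\nabla\Phi$. Let $\mathcal O$ be the open subset of the Banach space $C^1(\T^n;\R^n)\times\PN$ consisting of the pairs $(\eta,u)$ with $J>0$. On $\mathcal O$ consider the system
\begin{equation}\label{ode}
\begin{aligned}
\dot\eta&=u\circ\Phi,\\
\int_{\T^n}\sigma^0\,\big[(\dot u+u\cdot\nabla u)\cdot\phi\big]\circ\Phi\,dy&=\int_{\T^n}p(\sigma^0/J)\,J\,(\Div\phi)\circ\Phi\,dy\qquad(\phi\in\PN).
\end{aligned}
\end{equation}
Since $J>0$, the image of $\Phi$ is open. The quadratic form $\phi\mapsto\int\sigma^0|\phi\circ\Phi|^2\,dy$ is therefore positive definite on $\PN$, and the second equation can be solved for $\dot u$. As $\PN$ is a finite dimensional space of smooth functions, $(\dot\eta,\dot u)$ is a locally Lipschitz function of $(\eta,u)\in\mathcal O$. The Picard--Lindel\"of theorem gives a maximal solution on an interval $[0,T)$, starting from $(0,u^0)$.

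The first equation says that $\Phi$ is the flow of $u$. Thus $\Phi(t)$ is a diffeomorphism of $\T^n$, $J=\exp\int_0^t(\Div u)\circ\Phi\,d\tau$, and $\sigma:=(\sigma^0/J)\circ\Phi^{-1}$ is a positive $C^1$ solution of \eqref{gal1}. After the substitution $x=\Phi(t,y)$, the second equation reads
\begin{equation}\label{gal3}
\int_{\T^n}\sigma\,(\partial_tu+u\cdot\nabla u)\cdot\phi\,dx=\int_{\T^n}p(\sigma)\Div\phi\,dx\qquad(\phi\in\PN).
\end{equation}
In view of \eqref{gal1}, this is \eqref{gal2}.

\textbf{Step 2: energy.}
Equation \eqref{gal1} implies $\partial_tp(\sigma)+\Div(p(\sigma)u)=-(\gamma-1)p(\sigma)\Div u$. Taking $\phi=u(t)$ in \eqref{gal3}, we get
\[
\frac d{dt}\int_{\T^n}\frac{\sigma|u|^2}2\,dx=\int_{\T^n}p(\sigma)\Div u\,dx=-\frac d{dt}\int_{\T^n}\frac{p(\sigma)}{\gamma-1}\,dx .
\]

\textbf{Step 3: global existence.}
By conservation of mass and energy, $\sigma(t)$ stays in a set
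\[
\mathcal K=\Big\{f\in L^\gamma(\T^n):\ f\ge0,\ \int f\,dx=\int\sigma^0dx,\ \|f\|_{L^\gamma}\le C\Big\}.
\]
This set is compact in the weak topology, because $\gamma>1$. On the product of $\mathcal K$ with the unit sphere of $\PN$, the function $(f,\phi)\mapsto\int f|\phi|^2dx$ is continuous. It is also positive, since $f\not\equiv0$ and $\phi\ne0$ a.e. Hence there is $c_N>0$ such that
\begin{equation}\label{coer}
\int_{\T^n}\sigma(t)|\phi|^2\,dx\ge c_N\|\phi\|^2\qquad\text{for all }\phi\in\PN,\ t\in[0,T).
\end{equation}
Together with the energy bound, \eqref{coer} shows that $u$ is bounded in $\PN$. Then \eqref{gal3} with $\phi=\partial_tu$, and \eqref{coer} again, show that $\partial_tu$ is bounded in $\PN$.

Suppose that $T<\infty$. Since $\nabla u$ is bounded, so are $\nabla\Phi$, by Gronwall's lemma, and $1/J$, by the formula for $J$. Thus $\dot\eta$ is bounded in $C^1$, and $(\eta,u)$ converges to a point of $\mathcal O$ as $t\uparrow T$. This contradicts maximality.
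\end{proof}

\subsection{Strict subsolutions by Fej\'er averaging}
The Fej\'er kernel
\[
K_N(x):=\frac1{(N+1)^n}\bigg|\sum_{k\in\{0,\dots,N\}^n}e^{2\pi ik\cdot x}\bigg|^2
\]
is nonnegative, has integral one, and has its frequencies in $\{-N,\dots,N\}^n$. Fej\'er's theorem states that $K_N*f\to f$ uniformly for every $f\in C(\T^n)$.

\begin{proposition}\label{prop sub}
Assume \eqref{gamma}. Let $\sigma^0\in C^\infty(\T^n)$ be positive and let $u^0\in\mathcal P_{N_0}$, $N_0\ge1$. There are strict subsolutions $(\rho_N,V_N,R_N)$, $N\ge N_0$, such that
\[
(\rho_N,V_N,R_N)|_{t=0}\longrightarrow(\sigma^0,\sigma^0u^0,0)\qquad\text{uniformly on $\T^n$ as }N\to\infty .
\]
\end{proposition}

\begin{proof}
Fix $N\ge N_0$, take $(\sigma,u)$ from Lemma \ref{lem gal}, and write $\overline f:=K_N*f$ for the convolution in $x$. Define the $C^1$ functions
\[
\rho:=\overline\sigma>0,\qquad V:=\overline{\sigma u},\qquad
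\mathcal R:=\overline{\sigma u\otimes u}-\frac{V\otimes V}{\rho},\qquad
r:=\overline{p(\sigma)}-p(\rho).
\]
Convolve \eqref{gal1} with $K_N$. In \eqref{gal2}, use the test functions $K_N(x-\cdot)\,e_i$, which belong to $\PN$ for each $x$. We obtain, at every point,
\[
\partial_t\rho+\Div V=0,\qquad\partial_tV+\Div\overline{\sigma u\otimes u}+\nabla\overline{p(\sigma)}=0 .
\]
This is \eqref{ER} with the stress $\mathcal R+r\id$.

Since $K_N$ is a probability density, Jensen's inequality gives $r\ge0$. The Cauchy--Schwarz inequality gives $(V\cdot\zeta)^2\le\rho\,\overline{\sigma(u\cdot\zeta)^2}$ for all $\zeta\in\R^n$, that is, $\mathcal R\ge0$. Convolution with $K_N$ preserves integrals, so
\begin{equation}\label{balance}
\int_{\T^n}\Big(E(\rho,V)+\frac12\tr\mathcal R+\frac r{\gamma-1}\Big)dx=\int_{\T^n}E(\sigma,\sigma u)\,dx=\int_{\T^n}E(\sigma^0,\sigma^0u^0)\,dx .
\end{equation}
Now set
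\[
R:=\mathcal R+\Big(r+r_c(t)+\frac1N\Big)\id,\qquad
r_c(t):=\Big(\frac2{n(\gamma-1)}-1\Big)\int_{\T^n}r(t,x)\,dx .
\]
The added terms do not depend on $x$, so $(\rho,V,R)$ still solves \eqref{ER}. By \eqref{gamma} we have $r_c\ge0$, and hence $R\ge\frac1N\id$. Furthermore,
\[
\int_{\T^n}\frac12\tr R\,dx=\int_{\T^n}\Big(\frac12\tr\mathcal R+\frac r{\gamma-1}\Big)dx+\frac n{2N}.
\]
By \eqref{balance}, $(\rho_N,V_N,R_N):=(\rho,V,R)$ is therefore a strict subsolution.

At $t=0$ the functions being averaged are $\sigma^0$, $\sigma^0u^0$, $\sigma^0u^0\otimes u^0$ and $p(\sigma^0)$, which do not depend on $N$. Since $\min\sigma^0>0$, the stated convergence follows from Fej\'er's theorem.
\end{proof}

\subsection{From a subsolution to wild data}
The next proposition is the restarting argument of \cite{CVY}.

\begin{proposition}\label{prop wild}
Let $(\rho,V,R)$ be a strict subsolution. There is a sequence of wild data $(\rho_i^0,V_i^0)$, with $\rho^0_i>0$, such that $\rho_i^0\to\rho(0)$ uniformly and
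\[
\bigg\|\frac{V_i^0}{\sqrt{\rho_i^0}}-\frac{V(0)}{\sqrt{\rho(0)}}\bigg\|_{L^2(\T^n)}^2\longrightarrow\int_{\T^n}\tr R(0)\,dx .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: global solutions.}
For $j=0,1,2,\dots$, apply Proposition \ref{prop ci}, translated in time, to choose a perturbation $z^{(j)}$ on $(j,j+1)\times\T^n$. Extend each by zero and let $(W,U):=\sum_jz^{(j)}$. This pair is locally bounded, vanishes for $t<0$, and solves \eqref{lin} on $\R\times\T^n$. Hence, for each $\phi\in C^\infty(\T^n;\R^n)$ and a.e.\ $t\ge0$,
\[
\int_{\T^n}W(t)\cdot\phi\,dx=\int_0^t\!\!\int_{\T^n}U:\nabla\phi\,dx\,d\tau .
\]
The right side is continuous in $t$, and by this identity it is bounded by $C\|\phi\|_{L^2}$ on bounded time intervals. It thus defines a representative of $W$ that is weakly continuous in $L^2(\T^n)$, with $W(0)=0$.

Put $\widehat V:=V+W$. Since $M[(W,U)]=0$ a.e., the pair $(\rho,\widehat V)$ solves \eqref{euler} in the sense of distributions for $t>0$. By weak continuity, for every $s\ge0$ the shifted pair $(\rho,\widehat V)(s+\cdot)$ satisfies \eqref{weak} with datum $(\rho,\widehat V)(s)$.

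\textbf{Step 2: admissibility and non-uniqueness.}
The function $w:=\widehat V/\sqrt\rho$ is also weakly continuous in $L^2(\T^n)$. Let $\mathcal T$ be the set of times $t>0$ at which
\begin{equation}\label{sat}
\|w(t)\|_{L^2}^2=\int_{\T^n}\Big(\frac{|V|^2}{\rho}+\tr R\Big)(t)\,dx .
\end{equation}
By \eqref{trace}, $\mathcal T$ has full measure. The right side of \eqref{sat} is continuous in $t$, so by weak lower semicontinuity \eqref{sat} holds with ``$\le$'' for every $t\ge0$. If $\mathcal E$ denotes the energy of the subsolution, this means that
\[
\int_{\T^n}E(\rho,\widehat V)(t)\,dx\le\mathcal E\quad\text{for all }t\ge0,\qquad\text{with equality for }t\in\mathcal T .
\]
The integrability required in Definition \ref{def sol} follows, since $\|\widehat V\|_{L^{2\gamma/(\gamma+1)}}\le\|\rho\|_{L^\gamma}^{1/2}\|w\|_{L^2}$. Thus, for $s\in\mathcal T$, the shifted pair $(\rho,\widehat V)(s+\cdot)$ is a global admissible weak solution.

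The set $\mathcal T\cap(0,1)$ and the values $\widehat V(s)$ for $s<1$ depend only on $z^{(0)}$. Keep $z^{(0)}$ fixed and let $z^{(1)}$ run through its infinitely many choices. The resulting momenta are distinct, so $(\rho,\widehat V)(s)$ is wild for every $s\in\mathcal T\cap(0,1)$.

\textbf{Step 3: the data.}
Take $s_i\in\mathcal T\cap(0,1)$ with $s_i\to0$, and set $(\rho_i^0,V_i^0):=(\rho,\widehat V)(s_i)$. Then $\rho_i^0\to\rho(0)$ uniformly and $w(s_i)\rightharpoonup w(0)=V(0)/\sqrt{\rho(0)}$. By \eqref{sat},
\[
\lim_i\|w(s_i)-w(0)\|_{L^2}^2=\lim_i\|w(s_i)\|_{L^2}^2-\|w(0)\|_{L^2}^2=\int_{\T^n}\tr R(0)\,dx .\qedhere
\]
\end{proof}

\subsection{Density of wild data}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the metric space
\[
\mathcal Y:=\{(\varrho,w)\in L^\gamma(\T^n)\times L^2(\T^n;\R^n):\ \varrho\ge0\}.
\]
Let $\mathcal W\subset\mathcal Y$ be the set of pairs $(\rho^0,V^0/\sqrt{\rho^0})$, where $(\rho^0,V^0)$ ranges over the wild data of finite energy with $\rho^0>0$.

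Let $\sigma^0$ be smooth and positive, and let $u^0$ be a trigonometric polynomial. Take the subsolutions of Proposition \ref{prop sub}. By Proposition \ref{prop wild}, the distance from $(\rho_N,V_N/\sqrt{\rho_N})|_{t=0}$ to $\mathcal W$ is at most $(\int\tr R_N(0)\,dx)^{1/2}$. Letting $N\to\infty$, we find that $(\sigma^0,\sqrt{\sigma^0}\,u^0)$ lies in the closure of $\mathcal W$.

Such pairs are dense in $\mathcal Y$. Indeed, given $(\varrho,w)$, first choose $\sigma^0$ close to $\varrho$ in $L^\gamma$, and then choose $u^0$ close to $w/\sqrt{\sigma^0}$ in $L^2$. Hence $\mathcal W$ is dense in $\mathcal Y$.

Since $\mathcal Y$ has no isolated points, each of its nonempty open subsets contains infinitely many points of $\mathcal W$. The theorem follows by applying this to the neighborhood of $(\varrho^0,m^0/\sqrt{\varrho^0})$ defined by \eqref{close}.
\end{proof}

\begin{remark}
The solutions constructed above have a positive $C^1$ density and a momentum that is bounded on bounded time intervals. They satisfy \eqref{adm} with equality for a.e.\ $t$. As in \cite{CVY}, the solutions exhibited for a given datum agree on an initial time interval and separate afterwards.
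\end{remark}

\begin{remark}\label{rem inc}
For incompressible flows, replace Lemma \ref{lem gal} by the usual Galerkin system in the solenoidal subspace of $\PN$, whose solutions $u$ conserve $\|u\|_{L^2}$. The field $\partial_t\overline u+\Div\overline{u\otimes u}$ belongs to $\PN$ and is orthogonal to that subspace, so it is a gradient. Hence $\overline u$ solves the incompressible Euler--Reynolds system with
\[
R=\overline{u\otimes u}-\overline u\otimes\overline u+\tfrac1N\id>0,
\]
and $\int(|\overline u|^2+\tr R)\,dx$ is constant. The proof of Proposition \ref{prop wild} applies with $\rho\equiv1$. It yields the density of wild data among solenoidal $L^2$ fields, which is \cite[Corollary 3]{SW}; see also \cite[Theorem 1.2]{CVY}.
\end{remark}

\end{document}
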